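# Soliton transport in atomic-scale wires of arbitrary length: power-law and length-independent transmission inside the Peierls gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent one-electron transmission through a dimerised wire of $N$ sites containing a soliton. The valence electrons and all lattice degrees of freedom are quantum mechanical. For strongly dimerised wires we prove that the soliton forms an isolated mini-band, and we obtain the transmission in closed form with errors that are uniform in $N$. Inside the mini-band it is $16\pi^2/N^3$ times the transmission of a clean metallic chain. Away from the mini-band it decays faster than any power of $N$. If the chain ends bind the neutral soliton, the mini-band transmission does not decay at all. With weak contacts and unbound solitons, the steady conductance crosses over from $N^{-6}$ to $N^{-1}$ as the temperature rises.

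## I. Introduction

How far can an electron travel through the gap of a Peierls insulator? If the atoms are held still, it gets no further than a few decay lengths. A soliton, the domain wall between the two dimerisation patterns [1], supplies a level at mid-gap. But a soliton fixed at the centre reaches the electrodes only through the tails of its orbital, so its resonance narrows exponentially with length. The question matters for conjugated molecules, where reversed conductance decay has been measured in short wires [2], and for dangling-bond lines on silicon, which also support solitons [3].

Ness and Fisher allowed the atoms to move. They found that virtual polarons enhance tunnelling [4], and then considered an odd Su–Schrieffer–Heeger (SSH) chain containing a soliton [5]. Their calculation used $N=99$ and five phonon modes, linearised about the centred soliton. It showed that lattice motion lowers the mid-gap resonance and broadens it into a mini-band. They expected similar behaviour in any wire with a two-valued order parameter strongly coupled to the electrons. They did not obtain the dependence on $N$, and an expansion about one position cannot describe a soliton that crosses a long wire.

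The later studies of soliton transport known to us fix the domain walls [6] or treat the lattice classically [7]. Closest to our mechanism is Ref. [8], where kinks carry a resonant current through a strongly repulsive chain without phonons, treated within a subspace of kink states. Numerical work shows that the soliton of an isolated odd chain behaves as a particle in a box [9,10]. Carrying electrons on a moving part is the idea of the mechanical shuttle [11].

These pictures suggest power laws but do not establish them. A box has level spacing of order $N^{-2}$ and weight of order $N^{-3}$ at its walls, so any fixed uncontrolled correction could overwhelm both. Here we control all corrections for a class of many-body electron–lattice Hamiltonians, without truncating modes or occupation numbers. Our main result is that, throughout the mini-band,

$$T=\frac{16\pi^2}{N^3}\Big[\mathcal T+O(\eta)+O(1/N)\Big].\tag{1}$$

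Here $\mathcal T$ is the transmission of a clean tight-binding chain, given in Eq. (15), and $\eta$ is a small parameter independent of $N$. A simple change of the end sites replaces the prefactor by a constant. This establishes the expectation of Ref. [5] for our class of wires, and supplies the width, height, line shape and length dependence of the mini-band.

## II. Physical model

The wire has $N$ cells. Each contains a spinless electron orbital and a lattice variable, whose Hilbert space may be infinite-dimensional. We use the Jordan–Wigner representation. The contact operators $c_L=c_1$ and $c_R=c_N$ are then local, up to a sign fixed by the electron number. The Hamiltonian $H=H_0+\eta V$ has four properties.

**(a)** $H_0$ is diagonal in a product basis of *configurations*. It consists of on-site terms and bounded finite-range terms. $V=\sum_jv_j$ consists of bounded finite-range terms. Both are real, conserve electron number, and are invariant under translation by one cell except near the ends. A mirror operation commutes with both and exchanges $c_L$ with $c_R$, up to sign.

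**(b)** There are two distinct period-two configurations, $\mathsf A$ and $\mathsf B$, exchanged by translation. A bond is a *defect* if its two cells agree with neither. The number of defects obeys $\mathcal N\le C(H_0+\Delta)$.

**(c)** $H_0$ has $N+1$ ground states of energy zero, and its other levels lie at or above $\Delta>0$. The ground states are solitons $|x,\nu\rangle$ with $\nu=0,1$ added electrons and $x=1,\dots,\ell_\nu$, where $\ell_\nu=N/2+O(1)$. For each $\nu$ they are the translates, in steps of two cells, of one domain wall. The wall has $\mathsf A$ on its left, $\mathsf B$ on its right, and a core of bounded width. The mirror maps $x$ to $\ell_\nu+1-x$.

**(d)** With $P_0$ the projector on these states, and $J/\eta$ and $z$ positive constants,

$$\eta P_0VP_0=-J\sum_{x,\nu}\big(|x,\nu\rangle\langle x+1,\nu|+\text{h.c.}\big),\qquad P_0c_L^\dagger P_0=\sqrt z\,|1,1\rangle\langle1,0|.$$

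A first example has harmonic phonons, even $N$, and $n_0=n_{N+1}=0$:

$$H=\sum_{j=0}^{N}\Big[\hbar\omega\,a_j^\dagger a_j+g(a_j+a_j^\dagger)(n_j-n_{j+1})\Big]-t\sum_{j=1}^{N-1}(c_j^\dagger c_{j+1}+\text{h.c.}).\tag{2}$$

This breathing-mode coupling [12] is a case of the linear electron–phonon Hamiltonian of Ref. [5]. Put $\lambda=g/\hbar\omega\ne0$. The Lang–Firsov shift [13] of $a_j$ by $\lambda(n_j-n_{j+1})$ gives, up to a constant,

$$H_0=\hbar\omega\sum_ja_j^\dagger a_j+\lambda^2\hbar\omega\big(\#\{j:n_j=n_{j+1}\}-1\big).$$

It multiplies each hopping term by a unitary operator, so $V$ has bounded terms and $\eta\propto t$.

The number of $j$ with $n_j=n_{j+1}$ is odd. The solitons have one such $j$ and no phonons. They hold $N/2$ electrons for even $j$, and one more for odd $j$. An electron hop moves the soliton by two sites and displaces three oscillators by $\lambda,2\lambda,\lambda$. The operator $c_1^\dagger$ displaces two oscillators by $\lambda$. Thus (a)–(d) hold with

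$$\Delta=\hbar\omega\min(1,2\lambda^2),\qquad J=te^{-3\lambda^2},\qquad z=e^{-2\lambda^2}.$$

A second example is an odd SSH chain with two-state bonds, similar to those of Ref. [10]. Each bond is short ($m_j=1$) or long ($m_j=0$), no two short bonds are adjacent, and $\sigma_j^\pm$ changes $m_j$:

$$H=\sum_j\Big\{\kappa m_j-\big[t_sm_j+t_w(1-m_j)\big](c_j^\dagger c_{j+1}+\text{h.c.})-\Omega_1\sigma_j^x-\Omega_2(\sigma_j^+\sigma_{j+1}^-+\text{h.c.})\Big\}.\tag{3}$$

Take $0<\kappa<t_s$, with $t_w$, $\Omega_1$ and $\Omega_2>0$ proportional to $\eta$. A local rotation to bonding and antibonding orbitals on each short bond diagonalises $H_0$. To obtain a tensor-product space, restore the forbidden configurations as decoupled states of high energy.

An unpaired site costs $(t_s-\kappa)/2$, and an excited dimer costs at least $t_s$. The solitons have one unpaired site, empty or filled. Moving it by two sites has electronic overlap $1/2$. Hence (a)–(d) hold with $\Delta=t_s-\kappa$, $J=\Omega_2/2$ and $z=1$.

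We pose the single-carrier scattering problem of Ref. [5] with wide-band leads. The wire starts in its neutral ground state $\Psi$, of energy $E^0_1$. An electron arrives from the left with energy $\epsilon$, where $|\epsilon|\le\Delta/2$, and the total energy is $E=E_1^0+\epsilon$.

Let $P$ project on the lowest $N+1$ levels of $H$, the mini-band. Any other final state of the wire would leave the electron about $\Delta$ below its initial energy, where we take the leads to be full. The outgoing channels are therefore the neutral states in $P$, and the model is defined by

$$G=\Big[E-H+\frac{i\Gamma}2\sum_{\alpha=L,R}c_\alpha^\dagger Pc_\alpha\Big]^{-1},\qquad T=\Gamma^2\,\|Pc_RGc_L^\dagger\Psi\|^2.\tag{4}$$

$G$ acts on *all* states of the charged wire, including polarons and phonon sidebands. We fix $\gamma=z\Gamma/2J>0$, which need not be small.

Constants $C$ and $O(\cdot)$ may depend on the local terms of $H_0$ and $V$ and on $\gamma$, but not on $N$, $\eta$ or $E$. We take $\eta$ below, and $N$ above, fixed constants. The symbol $\zeta(r)$ denotes any function, independent of $N$ and $\eta$, that decays faster than every power.

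The calculation uses quasi-adiabatic continuation [14]. Choose an even, rapidly decaying $\chi(t)$ with unit integral and Fourier transform supported in $[-\Delta/2,\Delta/2]$. Put $\tilde\chi(t)=\operatorname{sgn}(t)\int_{|t|}^\infty\chi$ and $\tau_t(O)=e^{iHt}Oe^{-iHt}$. Define the real unitary $U(\eta)$ by

$$\frac{dU}{d\eta}=i\Big[\int\tilde\chi(t)\,\tau_t(V)\,dt\Big]U,\qquad U(0)=1.\tag{5}$$

Let $I_{j,r}$ be the interval of radius $r$ about cell $j$. We use two published facts [15,16], both valid with unbounded on-site terms.

1. If the mini-band stays at least $\Delta/2$ below the remaining spectrum for all couplings up to $\eta$, then $P=UP_0U^\dagger$.
2. Let $O$ act within $I_{j,r/2}$. Replacing $H$ by its restriction to $I_{j,r}$ changes $\tau_t(O)$ by at most $C\|O\|e^{C|t|-r}$, and changes $U^\dagger OU$ by at most $\|O\|\zeta(r)$. These Lieb–Robinson estimates need no gap.

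Differentiating $U^\dagger HU$ and integrating by parts in $t$ gives

$$U^\dagger HU=H_0+\sum_jW_j,\qquad W_j=\int_0^\eta d\eta'\,\Big[U^\dagger\!\int\chi(t)\,\tau_t(v_j)\,dt\;U\Big]_{\eta'}.\tag{6}$$

Under the condition in fact 1, each $W_j$ commutes with $P_0$, because $\chi$ removes transitions across the gap.

Let $W_j^{(r)}$ be the same operator constructed on $I_{j,r}$. Fact 2 gives $\|W_j-W_j^{(r)}\|\le\eta\zeta(r)$. Call an interval *interior* if it stays a sufficiently large fixed distance from both ends. On interior intervals, the $W_j^{(r)}$ for different $j$ are exact translates.

## III. Results

### Isolation of the mini-band

*For $\eta$ below a threshold independent of $N$, the lowest $N+1$ levels lie in an interval of width $O(\eta)$. All other levels lie at least $\Delta-O(\eta)$ higher.*

We adapt the relative-bound method of Ref. [17] to the $N+1$ locally distinguishable soliton states. Quasi-particle bands in periodic or infinite systems were constructed by other methods in Ref. [18].

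Suppose that the gap is at least $\Delta/2$ for all couplings up to $\eta$. Take an interior interval $I=I_{j,r}$, and let $\Pi_{\mathsf A}$ and $\Pi_{\mathsf B}$ project on the two patterns in $I$.

The soliton $|\ell_\nu,\nu\rangle$ equals $\mathsf A$ on $I$. No other soliton agrees with it outside $I$, since $\mathsf A$ and $\mathsf B$ differ in every cell. Because $W_j$ maps this state into the range of $P_0$,

$$\|(1-\Pi_{\mathsf A})W_j^{(r)}\Pi_{\mathsf A}\|\le\eta\zeta(r).$$

The soliton $|1,\nu\rangle$ gives the same bound for $\mathsf B$. Delete these off-diagonal blocks and their adjoints from $W_j^{(r)}$. Let $Y_{j,r}$ be the difference between the resulting operators for radii $r$ and $r-1$, with the operator for radius zero taken as zero. Then $\|Y_{j,r}\|\le\eta\zeta(r)$, and

$$\sum_jW_j=\sum_{I_{j,r}\ \text{interior}}Y_{j,r}+O(\eta).$$

The remainder is bounded because the truncation error for $W_j$ decays rapidly with the distance from $j$ to the ends.

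Both patterns on $I$ are eigenvectors of $Y_{j,r}$. Translation exchanges them, so their eigenvalues have the form $y_r\pm(-1)^j\delta_r$. Therefore

$$Y_{j,r}=y_r+(-1)^j\delta_r(\Pi_{\mathsf A}-\Pi_{\mathsf B})+R_{j,r},\qquad \pm R_{j,r}\le\eta\zeta(r)\,\mathcal N_I,$$

where $\mathcal N_I$ counts the defects in $I$.

The diagonal operator $\Pi_{\mathsf A}-\Pi_{\mathsf B}$ has the same value on $I_{j,r}$ and $I_{j+1,r}$ unless their union contains a defect. Its alternating sum over $j$ is thus bounded by $1+Cr\mathcal N$. Summing over $r$ and using (b), we find a constant $E_*$ such that

$$\pm\Big(\sum_jW_j-E_*\Big)\le C\eta\,(H_0+\Delta).\tag{7}$$

The $P_0$ block of $U^\dagger HU$ therefore lies within $O(\eta)$ of $E_*$, and the other block lies above $E_*+\Delta-O(\eta)$. At fixed $N$ the gap is continuous in $\eta$. It starts at $\Delta$, so it cannot reach $\Delta/2$ while $\eta$ is below an $N$-independent threshold. This proves the claim.

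### Motion of the soliton

Let $h^\nu$ be the matrix of $H$ in the dressed basis $U|x,\nu\rangle$. We drop $\nu$ where possible, and put $d_x=\min(x,\ell+1-x)$ and $k_n=\pi n/(\ell+1)$.

*There is an increasing dispersion $\mathcal E(k)=\text{const}-2J\cos k+O(\eta^2)$ on $[0,\pi]$ such that the eigenvalues of $h$ are simple and equal $E_n=\mathcal E(k_n+O(\eta/\ell))$. For $n=1,\dots,\ell$ the eigenvectors are*

$$\phi_n(x)=\sqrt{\frac2{\ell+1}}\Big[\sin k_nx+O(\eta)\min(1,d_x\sin k_n)\Big].\tag{8}$$

The error shrinks with the wave function near the ends, which is essential for transport.

Write the integrand in Eq. (6) as its value at $\eta'=0$ plus the integral of its derivative. Since $H_0P_0=0$, the first part contributes exactly the hopping in (d). By fact 2, the second is a sum of terms $Y'_{j,r}$ acting on $I_{j,r}$, of norm at most $\eta^2\zeta(r)$. They are translates of one another in the interior.

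For $x\ne y$, a term contributes to $h(x,y)$ only if its interval contains every cell where the two solitons differ. This forces $r\ge|x-y|-C$. If the interval is not interior, it also forces $r\ge(d_x+d_y)/2-C$.

For the diagonal, consider $h(x+1,x+1)-h(x,x)$. On an infinite chain, the sum over $j$ at fixed $r$ would telescope to the difference between the energies of $\mathsf A$ and $\mathsf B$ per two cells. Translation symmetry makes this zero. Only intervals reaching from the core to an end alter the sum, so the difference is at most $\eta^2\zeta(d_x)$.

It follows that

$$h(x,y)=t(x-y)+O\big(\eta^2\zeta(d_x+d_y)\big).$$

Here $t$ is real and even, $t(1)=-J+O(\eta^2)$, and $|t(n)|\le\eta^2\zeta(n)$ for $n\ge2$.

Set $\mathcal E(k)=\sum_nt(n)e^{ink}=f(\cos k)$. Let $X$ be the matrix with entries $1/2$ on its two first off-diagonals. Its eigenvectors are $\sin k_nx$, so

$$f(X)(x,y)=\sum_{m\in\mathbb Z}\big[t(x-y+2m(\ell+1))-t(x+y+2m(\ell+1))\big].$$

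Apart from $x-y$ itself, every argument has modulus at least $d_x+d_y\ge2$. Thus

$$h=f(X)+b,\qquad |b(x,y)|\le\eta J\,\zeta(d_x+d_y).\tag{9}$$

We call a matrix *banded* if its entries decay rapidly in $|x-y|$, and *end-localised* if they decay rapidly in $d_x+d_y$. Multiplication by a banded matrix preserves both properties. Wherever we sum a Neumann series, fourth-power decay suffices, so one smallness condition on $\eta$ is enough.

The function $f(\xi)+2J\xi-t(0)$ and its derivatives are $O(\eta J)$ on $[-1,1]$, by its Chebyshev expansion. Hence

$$f(\xi)-f(\cos k)=-2J(\xi-\cos k)\,a_k(\xi),$$

where $a_k-1$ and its derivatives are $O(\eta)$, uniformly in $k$. The image formula shows that $a_k(X)^{-1}-1$ is banded and of size $O(\eta)$. We obtain

$$h-\mathcal E(k)=a_k(X)\big[-2J(X-\cos k)+b_k\big],\tag{10}$$

with $b_k$ end-localised and of size $O(\eta J)$.

No eigenvalue lies outside the band. To see this, put $\phi(0)=\phi(\ell+1)=0$ and

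$$Q=2\langle\phi,(1-X)\phi\rangle=\sum_{x=0}^\ell|\phi(x+1)-\phi(x)|^2.$$

Cauchy–Schwarz gives $|\phi(x)|^2\le d_xQ$, so $|\langle\phi,b\phi\rangle|\le C\eta JQ$. Thus $\langle\phi,(h-\mathcal E(0))\phi\rangle\ge(1-C\eta)JQ>0$. The substitution $\phi(x)\to(-1)^x\phi(x)$ handles the upper edge.

Now let $\phi$ be an eigenvector of definite mirror parity and energy $\mathcal E(k)$. Put $s(x)=\sin kx/\sin k$. Solving Eq. (10) from the left gives

$$\phi(x)=\phi(1)s(x)+J^{-1}\sum_{y<x}s(x-y)\,(b_k\phi)(y),\qquad 1\le x\le\ell+1.\tag{11}$$

With $m=\max_x|\phi(x)|/d_x$, the last term is at most $C\eta m\min(x,1/\sin k)$. Using this on the left half, and parity on the right half, gives $m\le|\phi(1)|+C\eta m$. Hence $m\le2|\phi(1)|$.

The condition $\phi(\ell+1)=0$ now implies

$$|s(\ell+1)|\le C\eta\min(\ell+1,1/\sin k).$$

This excludes $k$ within $\pi/[2(\ell+1)]$ of either band edge. It therefore forces $(\ell+1)k=\pi n+O(\eta)$ with $1\le n\le\ell$. Inserting this in Eq. (11) and normalising gives Eq. (8). Two orthogonal vectors cannot both be $O(\eta)$-close to the same sine wave, so each $n$ occurs exactly once.

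### Contacts and virtual polarons

Let $M_\alpha$ be the matrix of $Pc_\alpha^\dagger P$ in the dressed basis. By Eq. (5) and fact 2, $U^\dagger c_L^\dagger U-c_L^\dagger$ is a sum of terms of norm $\eta\zeta(r)$, each adding one electron to the first $r$ cells.

Such a term connects two solitons only if both cores lie within $r+C$ of the left end. Otherwise they differ outside these cells, or have equal charge inside them. Therefore

$$M_L(x,y)=\sqrt z\,\delta_{x1}\delta_{y1}+O\big(\eta\zeta(x+y)\big),\tag{12}$$

and $M_R$ is its mirror image.

Equation (4) is equivalent to $T=\|S_{RL}\phi_1^0\|^2$, where

$$S=2(1+i\Gamma K/2)^{-1}-1,\qquad K_{\alpha\beta}=Pc_\alpha(E-H)^{-1}c_\beta^\dagger P=M_\alpha^\dagger(E-h^1)^{-1}M_\beta+K'_{\alpha\beta}.\tag{13}$$

Poles of $K$ are treated by continuity. The term $K'$ contains every charged state above the mini-band, and hence all virtual polarons.

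*The blocks $K'_{LL}$ and $K'_{RR}$ are banded and of size $O(1)$, while $\|K'_{LR}\|\le\zeta(N)$.*

To prove this, choose a smooth $\rho(\xi)$ that vanishes for $\xi\le0.6\Delta$ and equals $1/(\epsilon-\xi)$ for $\xi\ge0.7\Delta$. Its Fourier transform is integrable against every power of $t$, and

$$K'_{\alpha\beta}=\int\hat\rho(t)\;Pc_\alpha\tau_t(c_\beta^\dagger)P\;e^{it(h^0-E_1^0)}\,dt.$$

The last factor is banded with constants polynomial in $t$, because every repeated commutator of $h^0$ with the position operator is bounded.

Up to an error $\zeta(r)$, each of the two dressed electron operators acts within $r+C|t|$ cells of its own end. For $\alpha=\beta$, their product cannot connect cores further apart than this, up to a constant. This gives the banded estimate.

For $\alpha\ne\beta$, suppose that each region is shorter than $N/10$. The product changes the charge in both regions and leaves the middle unchanged. No two solitons are related in this way, so its matrix elements vanish. Taking $r$ proportional to $N$ and integrating over $t$ completes the proof.

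### Transmission

Since $K$ is Hermitian, $\|(1+i\Gamma K/2)^{-1}\|\le1$. Deleting the two off-diagonal blocks of $K$, or of $K'$, therefore changes $S$ by at most $\Gamma$ times their norm.

Suppose first that $E$ is outside the mini-band by a fixed fraction of $J$. Then $J(E-h^1)^{-1}$ is a smooth function of a banded Hermitian matrix, and is banded by the same Fourier argument. Equations (12) and (13) give $\Gamma\|K_{LR}\|\le\zeta(N)$. *At these energies $T$ decays faster than every power of $N$.*

Now take $E=\mathcal E^1(k)$ inside the mini-band, and put $\ell=\ell_1$. Deleting $K'_{LR}$ and $K'_{RL}$ costs at most $\eta\zeta(N)$. Since $\Gamma=O(\eta)$, the matrices $F_\alpha=(1+i\Gamma K'_{\alpha\alpha}/2)^{-1}$ equal $1$ plus a banded matrix of size $O(\eta)$. The resolvent identity gives

$$S_{RL}=-i\Gamma F_RM_R^\dagger\Big[E-h^1+\frac{i\Gamma}2\sum_\alpha M_\alpha F_\alpha M_\alpha^\dagger\Big]^{-1}M_LF_L.\tag{14}$$

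By Eqs. (10) and (12), the bracket equals $Ja_k(X)(Z+b')$. Here $b'$ is end-localised and of size $O(\eta)$, and

$$Z=2(X-\cos k)+i\gamma\big(|1\rangle\langle1|+|\ell\rangle\langle\ell|\big).$$

The function $p(x)=s(x)-i\gamma s(x-1)$ satisfies all rows of $Zp=0$ except the last. That row gives $Z^{-1}(1,\ell)=-1/D$, where

$$D=s(\ell+1)-2i\gamma s(\ell)-\gamma^2s(\ell-1).$$

Using $s(\ell)^2-s(\ell+1)s(\ell-1)=1$, we find

$$\mathcal T(k)\equiv4\gamma^2|Z^{-1}(1,\ell)|^2=\left[1+\left(\frac{\sin(\ell+1)k+\gamma^2\sin(\ell-1)k}{2\gamma\sin k}\right)^{2}\right]^{-1}.\tag{15}$$

This is the transmission of a clean chain. For every length it lies between $[1+(1+\gamma^2)^2/(4\gamma^2\sin^2k)]^{-1}$ and $1$.

To include $b'$, we need a bound on $Z^{-1}$ that is uniform in $\ell$ and $k$. Let $v$ be its first column. The imaginary part of $\langle v,Zv\rangle$ gives

$$\gamma\big(|v(1)|^2+|v(\ell)|^2\big)\le|v(1)|,$$

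so both end values are at most $1/\gamma$. Solving the recursion from either end, with $|s(x)|\le x$, gives $|v(y)|\le Cd_y$.

For $x\le y$ we have $Z^{-1}(x,y)=p(x)v(y)$. This formula, its mirror image and the symmetry of $Z$ give $|Z^{-1}(x,y)|\le Cd_xd_y$. These weights are summable against $b'$, so the Neumann series converges and

$$(Z+b')^{-1}(x,y)=Z^{-1}(x,y)+O(\eta)\,d_xd_y.$$

For an initial state $\phi$, write $\|\phi\|_*=\max_y|\phi(y)|/y$. The source vector is

$$\big(a_k(X)^{-1}M_LF_L\phi\big)(x)=\sqrt z\,\big[\phi(1)\delta_{x1}+O(\eta)\|\phi\|_*x^{-4}\big].$$

The exit factor $F_RM_R^\dagger$ is likewise localised at the right end. Substituting in Eq. (14), with $z\Gamma=2\gamma J$, gives

$$\sqrt T=|\phi(1)|\sqrt{\mathcal T(k)}+O(\eta)\|\phi\|_*+O(\eta\zeta(N)).\tag{16}$$

For the ground state, Eq. (8) gives $\|\phi_1^0\|_*=O(N^{-3/2})$ and

$$|\phi_1^0(1)|^2=\frac{16\pi^2}{N^3}\big[1+O(\eta)+O(1/N)\big].$$

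*This proves Eq. (1), uniformly for $0\le k\le\pi$.*

The mechanism can be read from Eq. (16). The electron enters when the neutral soliton is at the left contact, which has probability of order $N^{-3}$. The charged soliton then crosses the wire ballistically. The resonance is thus broadened to a width $4J+O(\eta^2)$ and lowered to a height of order $N^{-3}$. Virtual polarons contribute only to the error terms.

### Ends that bind the soliton

Add mirror-symmetric end terms whose projection is, up to a constant,

$$-u\big(|1,0\rangle\langle1,0|+|\ell_0,0\rangle\langle\ell_0,0|\big),$$

with $u/J>1$ fixed. For the wire of Eq. (2), this just means raising the two end levels by $u$. Indeed, $n_1=0$ only in $|1,0\rangle$, and $n_N=0$ only in $|\ell_0,0\rangle$.

*Throughout the mini-band, the transmission is then*

$$T=\frac12\Big(1-\frac{J^2}{u^2}\Big)\mathcal T(k)+O(\eta)+o(1)\qquad(N\to\infty),\tag{17}$$

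*where $O(\eta)$ may depend on $u/J$.*

The gap proof, the form of $h^1$, the bandedness of $h^0$ and Eq. (16) are unchanged. At first order, each end binds the neutral state

$$\psi(x)=\sqrt{1-J^2/u^2}\;(J/u)^{x-1},$$

at an energy $(u-J)^2/u$ below the band. The end potential has rank one in each mirror sector, so each sector has exactly one such level for large $N$.

The remainder of $h^0$ has norm $O(\eta J)$, and changes these isolated eigenvectors by $O(\eta)$. A ground state of either parity therefore has $|\phi(1)|^2=\tfrac12(1-J^2/u^2)+O(\eta)+o(1)$ and $\|\phi\|_*\le1$. Equation (16) gives Eq. (17). Away from the mini-band edges, and for small $\eta$, the transmission stays bounded below however long the wire is.

### Steady currents

Equations (1) and (17) describe one electron incident on a relaxed wire. A steady current also requires the soliton to return, and the Pauli principle then restricts transitions within the mini-band. We treat this for $u=0$, using the golden-rule master equation for weak contacts [19], restricted to the mini-band.

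By Eqs. (8) and (12), the transition from neutral level $l$ to charged level $n$ has the same strength at both contacts:

$$|M_{nl}|^2=\frac{4z\sin^2k_n\,\sin^2k_l}{(\ell_0+1)(\ell_1+1)}\,[1+O(\eta)].\tag{18}$$

Its rate is $\Gamma|M_{nl}|^2/\hbar$ times the Fermi function of the lead.

A symmetric bias leaves the total rates, and hence the Gibbs populations, unchanged at first order. Set the chemical potential to $E_1^1-E_1^0$, and let $\beta$ be the inverse temperature. With $\varepsilon_n^\nu=E_n^\nu-E_1^\nu$, the conductance is

$$\mathcal G=\frac{e^2\beta\Gamma}{2\hbar\,\mathcal Z}\sum_{n,l}\frac{|M_{nl}|^2}{e^{\beta\varepsilon_n^1}+e^{\beta\varepsilon_l^0}},\qquad \mathcal Z=\sum_{n,\nu}e^{-\beta\varepsilon_n^\nu}.$$

For $\beta J\gg N^2$, only $n=l=1$ survives. For $1\ll\beta J\ll N^2$, the sums become integrals, with $\varepsilon\simeq Jk^2$ and $\mathcal Z\simeq N/(2\sqrt{\pi\beta J})$. Up to relative errors $O(\eta)$, the two limits are

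$$\mathcal G\simeq\frac{e^2}{\hbar}\,\frac{32\pi^4z\beta\Gamma}{N^6},\qquad\qquad \mathcal G\simeq\frac{e^2}{\hbar}\,\frac{z\Gamma}{J}\,\frac{4\Lambda}{(\pi\beta J)^{3/2}N},\tag{19}$$

where

$$\Lambda=\int_0^\infty\!\!\int_0^\infty\frac{\xi^2\xi'^2\,d\xi\,d\xi'}{e^{\xi^2}+e^{\xi'^2}}.$$

Finally, take zero temperature and a bias window that contains all mini-band transitions but is small compared with $\Delta$. Each forward rate then equals its reverse rate, so all $N+1$ states are equally populated. Since $\sum_{n,l}|M_{nl}|^2=z[1+O(\eta)]$, the current saturates at

$$I=\frac{ez\Gamma}{\hbar(N+1)}\,[1+O(\eta)].\tag{20}$$

## IV. Conclusion

A mobile quantum soliton removes the exponential length dependence of mid-gap transport. In the wires studied here, the mini-band observed numerically in Ref. [5] persists at every length and has the line shape of Eq. (15). Its transmission falls as $N^{-3}$, or does not fall if the ends bind the neutral soliton. The competition with polarons also has a definite outcome for long wires, because the amplitude carried across by virtual polarons decays faster than every power.

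The proofs require spinless electrons and strong dimerisation, with $\eta$ below a threshold that we have not evaluated. They cover the harmonic wire of Eq. (2), the bond-alternating wire of Eq. (3), and any other wire satisfying (a)–(d). They do not cover the harmonic SSH coupling at the parameters of polyacetylene, where the soliton is wide. Disorder and damping by gapless phonons are also excluded. We expect the same exponents for wide solitons that remain coherent and are repelled by the ends, but that extension is not proved here.
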